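\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\journal{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the $L^p$ estimates for fractional Schr\"{o}dinger operators with Kato class potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=(-\Delta)^{\alpha}+V$ with $V\in K_{2\alpha}(\R^n)$. We give an elementary proof that $\|e^{-itH}(H+M)^{-\beta}\|_{L^p,L^p}\leq C(1+|t|)^{\gamma}$ for $1\leq p\leq\infty$ and $\beta,\gamma>n|\frac12-\frac1p|$. Huang, Wang, Zheng and Duan obtained this bound when $\alpha$ is an integer or $2\alpha\geq[\frac n2]+1$. Our argument treats all $\alpha\geq\frac12$ at once, in every dimension. It needs no heat kernel, and it replaces the usual iterated commutators by a single commutator with a slowly varying weight.
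\end{abstract}

\end{frontmatter}

\section{Introduction}

For $\alpha>0$, let $H_0=(-\Delta)^\alpha$ be the Fourier multiplier on $\R^n$ with symbol $|\xi|^{2\alpha}$. We study the size in $L^p(\R^n)$ of the solution $u(t)=e^{-itH}u_0$ of
\begin{equation*}
i\partial_tu=Hu,\qquad u(0)=u_0,\qquad H=H_0+V.
\end{equation*}
The potential $V$ is real and belongs to the Kato class $K_{2\alpha}(\R^n)$. When $2\alpha>n$, this means that
\begin{equation}\label{uloc}
\sup_{x\in\R^n}\int_{|x-y|<1}|V(y)|\,dy<\infty .
\end{equation}
When $2\alpha\leq n$, it means that
\begin{equation}\label{kato}
\lim_{\rho\to0}\,\sup_{x\in\R^n}\int_{|x-y|<\rho}\omega_\alpha(x-y)|V(y)|\,dy=0,
\end{equation}
with $\omega_\alpha(x)=|x|^{2\alpha-n}$ for $2\alpha<n$ and $\omega_\alpha(x)=\ln|x|^{-n}$ for $2\alpha=n$. Since $\omega_\alpha\geq1$ near the origin, \eqref{kato} implies \eqref{uloc}.

The operator $H$ is the form sum, which is self-adjoint and bounded from below (see Remark \ref{rem-form}). For an operator $T$ on $L^2$, we write $\|T\|_{L^p,L^p}$ for the best constant in $\|Tf\|_{L^p}\leq C\|f\|_{L^p}$, $f\in L^2\cap L^p$. Put $n_p=n|\frac12-\frac1p|$. The main result is the following.

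\begin{theorem}\label{main}
Let $\alpha\geq\frac12$, $V\in K_{2\alpha}(\R^n)$ and $M>-\inf\sigma(H)$. If $1\leq p\leq\infty$ and $\beta,\gamma>n_p$, then
\begin{equation}\label{est}
\|e^{-itH}(H+M)^{-\beta}\|_{L^p,L^p}\leq C(1+|t|)^{\gamma},\qquad t\in\R,
\end{equation}
with $C$ independent of $t$. For $\alpha>\frac12$ one may also take $\gamma=n_p$.
\end{theorem}

The table compares this with earlier results.
\begin{center}\small
\begin{tabular}{|l|c|c|}
\hline
Brenner, Thom\'ee \& Wahlbin \cite{BTW} & $\alpha=1$ & $V=0$\\ \hline
Jensen \& Nakamura \cite{JN1,JN2} & $\alpha=1$ & $V\in K_2$\\ \hline
Huang, Wang, Zheng \& Duan \cite{HWZD} & $\alpha\in\mathbb N$ or $2\alpha\geq[\frac n2]+1$ & $V\in K_{2\alpha}$\\ \hline
Theorem \ref{main} & $2\alpha\geq1$ & $V\in K_{2\alpha}$\\ \hline
\end{tabular}
\end{center}
In particular, Theorem \ref{main} contains the main theorem of \cite{HWZD}. As far as we know, it is new for non-integer $\alpha$ with $1\leq2\alpha<[\frac n2]+1$. The threshold $n_p$ cannot be lowered for $H=-\Delta$ \cite{BTW}.

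The proof in \cite{HWZD} first bounds the kernel of $e^{-tH}$, by different methods for integer and non-integer $\alpha$. It then passes to $e^{-itH}$, either by the complex time method of Carron, Coulhon and Ouhabaz \cite{CCO}, or by the method of Jensen and Nakamura as developed by D'Ancona and Nicola \cite{DN}. The second method works in amalgam spaces and takes $[\frac n2]+1$ successive commutators with the coordinates, which causes the restriction on $\alpha$. The later abstract theorems of \cite{COSY,CDFLY} also use such commutators. They assume kernel decay $|x-y|^{-n-a}$ with $a>[\frac n2]+1$, and under this assumption \cite{CDFLY} reaches $\beta=n_p$ for $1<p<\infty$. We do not treat that endpoint, nor the heat kernel bounds of \cite{HWZD}, which are of independent interest.

Our proof has two ingredients. Section \ref{sec2} establishes the first, a bound for the resolvent at one real point. Set $\nu=n+2\alpha+1$ and
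\begin{equation}\label{G}
G(x)=\sum_{j\in\mathbb Z}\frac{2^{jn-2\alpha|j|}}{(1+2^j|x|)^{\nu}},\qquad
\kappa(W)=\sup_{x\in\R^n}\int G(x-y)|W(y)|\,dy .
\end{equation}

\begin{theorem}\label{thm-res}
Let $\alpha>0$.
\begin{itemize}
\item[(i)] If $V\in K_{2\alpha}(\R^n)$ and $V_\lambda(x)=\lambda^{-1}V(\lambda^{-\frac1{2\alpha}}x)$, then $\kappa(V_\lambda)\to0$ as $\lambda\to\infty$.
\item[(ii)] There are $\varepsilon_0,C_1>0$, depending only on $n$ and $\alpha$, with the following property. If $W$ is real and $\kappa(W)\leq\varepsilon_0$, then the form sum $L=H_0+W$ is self-adjoint, $L\geq-\frac12$, and $(1+L)^{-1}$ has an integral kernel bounded in modulus by $C_1G(x-y)$.
\end{itemize}
\end{theorem}

Section \ref{sec3} establishes the second ingredient, which concerns the weights
\begin{equation*}
w_{a,r}(x)=\Big(1+\frac{|x-a|}{r}\Big)^{s},\qquad s=\frac n2+\alpha,\quad a\in\R^n,\quad r\geq1.
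\end{equation*}
Here and below, $\|\cdot\|$ without subscript is the operator norm on $L^2$.

\begin{theorem}\label{thm-w}
Let $0<\delta\leq1$ and $\delta<2\alpha$. Let $B$ be a bounded self-adjoint operator on $L^2(\R^n)$ with a kernel bounded in modulus by $C_1G(x-y)$, and let $\psi\in C_c^\infty(\R)$ be real. Then for all $w=w_{a,r}$ and $\tau\in\R$,
\begin{equation*}
\|w\,\psi(B)\,w^{-1}\|\leq C,\qquad \|w\,e^{i\tau\psi(B)}w^{-1}\|\leq\exp\big(C|\tau|r^{-\delta}\big),
\end{equation*}
where $C$ depends only on $n,\alpha,\delta,C_1$ and $\psi$.
\end{theorem}

We add some comments on the method and its sources.

\textbf{(1).} Conjugation by $w_{a,r}$ changes $B$ by only $O(r^{-\delta})$ in norm, however large $n$ is. So when $r^\delta\approx1+|\tau|$, the evolution up to time $\tau$ is bounded in the weighted space. Passing to $L^1$ then costs $\|w_{a,r}^{-1}\|_{L^2}=Cr^{n/2}$, which for $\delta=1$ is the growth we want. This is the step that replaces the iterated commutators and the amalgam spaces.

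\textbf{(2).} Conjugation by weights is Davies' perturbation method \cite{Davies}, used here with polynomial weights and a bounded operator. The smallness of one commutator with a widely spread cutoff is the idea of Sj\"ostrand \cite{Sj}. Shin and Sun \cite{SS} made it quantitative for inverses and powers of matrices with polynomial decay.

\textbf{(3).} Dyadic rescaling in the energy, and writing $\varphi(H)$ as a function of the resolvent, are taken from \cite{JN1,JN2,DN}. The functional calculus through $e^{i\tau B}$ goes back to Dixmier \cite{Dix}. Spectral multipliers under slow kernel decay were studied by Hebisch \cite{Heb}, and \cite{COSY} announces a version of its multiplier theorem for all $a>0$. Recently Merz \cite{Merz} proved a multiplier theorem for fractional Hardy operators from decay estimates for functions of $(H+1)^{-1}$, with a smoothness index that is not claimed to be sharp.

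\textbf{(4).} Theorem \ref{thm-res} is of a known type. Part (i) is one half of the resolvent characterization of Kato classes \cite{ZY}. Part (ii) is the classical $3G$ argument, whose heat kernel version appears in \cite{BJ,HWZD}.

Section \ref{sec4} deduces Theorem \ref{main}. None of the results just cited is used in the proofs. Besides textbook facts (the spectral theorem, Young's inequality, the Riesz--Thorin theorem), we need only the KLMN theorem \cite[Theorem X.17]{RS}: adding a symmetric form of relative bound less than one to a closed nonnegative form gives a closed semibounded form with the same domain.

\section{Kernel estimates for the resolvent}\label{sec2}

In this section $\alpha>0$ is arbitrary. The function $G$ is radial and nonincreasing in $|x|$, and $G(x/2)\leq2^\nu G(x)$. For $0<b<\nu$ we have $\sum_j2^{jb}(1+2^j|x|)^{-\nu}\leq C|x|^{-b}$. Taking $b=n+2\alpha$ gives
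\begin{equation}\label{far}
G(x)\leq C|x|^{-n-2\alpha}.
\end{equation}
Taking $b=n-2\alpha$ if this is positive, and summing directly otherwise, gives
\begin{equation}\label{near}
G(x)\leq
\begin{cases}
C\omega_\alpha(x), & 2\alpha<n,\\
C\omega_\alpha(x), & 2\alpha=n,\ |x|<\frac12,\\
C, & 2\alpha>n.
\end{cases}
\end{equation}
Fix an integer $N>\max\{1,\frac n{2\alpha}\}$. The $j$-th term of $G$ has $L^q$ norm $C2^{jn(1-1/q)-2\alpha|j|}$, so $G\in L^1\cap L^{N/(N-1)}$. By \eqref{far}, also $|x|^\delta G\in L^1$ for $0<\delta<2\alpha$.

\begin{lemma}\label{lem-G}
The operator $R_0=(1+H_0)^{-1}$ is convolution with a function $g$ such that $|g|\leq C_0G$, where $C_0=C_0(n,\alpha)$. For every measurable $W$,
\begin{equation}\label{3G}
\int G(x-z)|W(z)|G(z-y)\,dz\leq2^{\nu+1}\kappa(W)\,G(x-y).
\end{equation}
The $N$-fold convolution of $G$ with itself satisfies
\begin{equation}\label{GN}
G^{*N}(x)\leq C(1+|x|)^{-n-2\alpha}.
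\end{equation}
\end{lemma}

\begin{proof}
Let $m(\xi)=(1+|\xi|^{2\alpha})^{-1}$. Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and $\eta\in C_c^\infty(\R^n\setminus\{0\})$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}\xi)=1$ for $\xi\neq0$. Then
\[
m(\xi)=\chi(\xi)+\sum_{j\in\mathbb Z}2^{-2\alpha|j|}m_j(2^{-j}\xi),\qquad
m_j(\xi)=2^{2\alpha|j|}(m-\chi)(2^j\xi)\,\eta(\xi).
\]
For large positive $j$ we have $m_j=\eta/(2^{-2\alpha j}+|\xi|^{2\alpha})$. For large negative $j$ we have $m_j=-|\xi|^{2\alpha}\eta/(1+2^{2\alpha j}|\xi|^{2\alpha})$. Hence $\chi$ and the $m_j$ form a bounded set of Schwartz functions, and their inverse Fourier transforms are at most $C(1+|x|)^{-\nu}$ in modulus. Summing gives $|g|\leq C_0G$.

One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$. Therefore
\[
G(x-z)G(z-y)\leq2^\nu G(x-y)\big(G(x-z)+G(z-y)\big),
\]
and \eqref{3G} follows. With $W=1$, \eqref{3G} yields $G^{*N}\leq CG$. Young's inequality shows that $G^{*N}$ is bounded, because $G\in L^{N/(N-1)}$. Together with \eqref{far}, this proves \eqref{GN}.
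\end{proof}

\emph{\textbf{The proof of Theorem \ref{thm-res}.}}

\textbf{Step 1.} Proof of (i). With $h=\lambda^{-\frac1{2\alpha}}\leq1$, a change of variables gives
\[
\kappa(V_\lambda)=\sup_{x}\int h^{2\alpha-n}G\Big(\frac{x-y}{h}\Big)|V(y)|\,dy .
\]
Fix $\rho\in(0,\frac12)$. By \eqref{far} and \eqref{uloc}, the region $|x-y|\geq\rho$ contributes at most $C_\rho h^{4\alpha}$. In the region $|x-y|<\rho$ we use \eqref{near}. If $2\alpha>n$, its contribution is at most $Ch^{2\alpha-n}$. If $2\alpha\leq n$, the integrand is at most $C\omega_\alpha(x-y)|V(y)|$; for $2\alpha=n$ this uses $G(z/h)\leq G(z)$. Let $h\to0$ and then $\rho\to0$, using \eqref{kato}.

\textbf{Step 2.} The form sum. Let $\mathcal H^{\pm\alpha}$ be the Sobolev spaces with norms $\|(1+H_0)^{\pm1/2}u\|_{L^2}$. Suppose first that $W$ is bounded, and put $v=|W|^{1/2}$. By Lemma \ref{lem-G} and the inequality $2ab\leq a^2+b^2$,
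\begin{align*}
\|R_0^{1/2}vf\|_{L^2}^2&\leq C_0\iint G(x-y)\,v(y)|f(x)|\,v(x)|f(y)|\,dx\,dy\\
&\leq C_0\iint G(x-y)|W(y)||f(x)|^2\,dx\,dy\leq C_0\kappa(W)\|f\|_{L^2}^2 .
\end{align*}
Taking adjoints, we obtain
\begin{equation}\label{form}
\int|W||u|^2\,dx\leq C_0\kappa(W)\|u\|_{\mathcal H^\alpha}^2 .
\end{equation}
Truncation and monotone convergence extend \eqref{form} to all $W$.

Now let $\kappa(W)\leq\varepsilon_0:=(2^{\nu+2}C_0)^{-1}$. By \eqref{form}, $W$ maps $\mathcal H^\alpha$ to $\mathcal H^{-\alpha}$ with norm at most $\frac12$. The KLMN theorem shows that $L$ is self-adjoint, and $L\geq-\frac12$. Since $R_0$ is an isometry from $\mathcal H^{-\alpha}$ onto $\mathcal H^\alpha$,
\begin{equation}\label{neumann}
(1+L)^{-1}=\sum_{j\geq0}(-R_0W)^jR_0,
\end{equation}
with convergence in the operator norm on $L^2$.

\textbf{Step 3.} The kernel. Define
\[
k_0(x,y)=g(x-y),\qquad k_{j+1}(x,y)=-\int g(x-z)W(z)k_j(z,y)\,dz .
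\]
By \eqref{3G} and induction, $|k_j(x,y)|\leq2^{-j}C_0G(x-y)$.

Let $f\in L^1\cap L^2$ and $u_j=(-R_0W)^jR_0f$. We claim that $u_j=\int k_j(\cdot,y)f(y)\,dy$. This is true for $j=0$. If it is true for $j$, then $\|Wu_j\|_{L^1}\leq C_0\kappa(W)\|f\|_{L^1}$. So the multiplier $R_0$ acts on $Wu_j$ as convolution with $g$, and Fubini's theorem gives the claim for $j+1$. By \eqref{neumann} and density, $(1+L)^{-1}$ has the kernel $\sum_jk_j$, and (ii) holds with $C_1=2C_0$. \qed

\begin{remark}\label{rem-form}
Rescaling \eqref{form} gives $\int|V||u|^2dx\leq C_0\kappa(V_\lambda)\|(\lambda+H_0)^{1/2}u\|_{L^2}^2$. By part (i), every $V\in K_{2\alpha}(\R^n)$ therefore has relative form bound zero, and the KLMN theorem defines $H$.
\end{remark}

\section{Weighted estimates in $L^2$}\label{sec3}

Fix $0<\delta\leq1$ with $\delta<2\alpha$. For a bounded operator $B$ on $L^2$ and $w=w_{a,r}$, write $B_w=wBw^{-1}$ and
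\[
[B]=\sup_{a\in\R^n,\ r\geq1}r^\delta\|B_w-B\| .
\]
The expression $B_wf$ makes sense for every $f\in L^2$ because $w^{-1}$ is bounded. We set $[B]=\infty$ if some $B_w$ fails to be bounded on $L^2$.

\begin{lemma}\label{lem-comm}
If $B$ has a kernel $k$ with $|k(x,y)|\leq C_1G(x-y)$, then $[B]\leq CC_1$, where $C=C(n,\alpha,\delta)$.
\end{lemma}

\begin{proof}
By translation we may assume that $a=0$. The kernel of $B_w-B$ is $(\zeta^s-1)k(x,y)$, where
\[
\zeta=\frac{r+|x|}{r+|y|},\qquad |\zeta-1|\leq q:=\frac{|x-y|}{r+|y|}.
\]
Where $q\leq1$, we have $|\zeta^s-1|\leq Cq\leq Cr^{-\delta}|x-y|^\delta$. Since $|x|^\delta G\in L^1$, Young's inequality bounds this part of the operator by $CC_1r^{-\delta}$.

Where $q>1$, we have $|\zeta^s-1|\leq(2q)^s$. Recall that $2s=n+2\alpha$. By \eqref{far}, the squared Hilbert--Schmidt norm of this part is at most $CC_1^2$ times
\[
\int(r+|y|)^{-2s}\int_{|z|>r+|y|}|z|^{-2s}\,dz\,dy=C\int(r+|y|)^{-n-4\alpha}\,dy=Cr^{-4\alpha}.
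\]
As $r^{-2\alpha}\leq r^{-\delta}$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem-calc}
Let $B$ be bounded and self-adjoint, with $[B]\leq K$. Then
\begin{equation}\label{gronwall}
\|(e^{i\tau B})_w\|\leq\exp\big(K|\tau|r^{-\delta}\big),\qquad \tau\in\R,\quad w=w_{a,r}.
\end{equation}
Moreover, $[\psi(B)]\leq C(n,\alpha,\delta,K,\psi)$ for every $\psi\in C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
From $Bw^{-1}=w^{-1}B_w$ and the exponential series we get $(e^{i\tau B})_w=e^{i\tau B_w}$. Let $u(\tau)=e^{i\tau B_w}f$. Since $B$ is self-adjoint,
\[
\Big|\frac{d}{d\tau}\|u\|_{L^2}^2\Big|=2\big|\operatorname{Im}\big((B_w-B)u,u\big)\big|\leq2Kr^{-\delta}\|u\|_{L^2}^2,
\]
which gives \eqref{gronwall}.

To obtain a bound that is polynomial in $\tau$, we compare $w$ with the wider weight $w'=w_{a,r'}$, where $r'=r+|\tau|^{1/\delta}$. We have $w'\leq w\leq(1+|\tau|^{1/\delta})^sw'$, so \eqref{gronwall} for $w'$ yields
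\[
\|e^{i\tau B_w}\|\leq e^K(1+|\tau|^{1/\delta})^s .
\]
Insert this into Duhamel's formula
\[
e^{i\tau B_w}-e^{i\tau B}=i\int_0^\tau e^{i\tau'B_w}(B_w-B)e^{i(\tau-\tau')B}\,d\tau' .
\]
The result is $[e^{i\tau B}]\leq Ke^K|\tau|(1+|\tau|^{1/\delta})^s$. Finally, $\psi(B)=\frac1{2\pi}\int\hat\psi(\tau)e^{i\tau B}d\tau$, and therefore
\[
[\psi(B)]\leq Ke^K\int|\hat\psi(\tau)|\,|\tau|(1+|\tau|^{1/\delta})^s\,d\tau<\infty .\qedhere
\]
\end{proof}

\emph{\textbf{The proof of Theorem \ref{thm-w}.}}
Lemmas \ref{lem-comm} and \ref{lem-calc} give $[\psi(B)]\leq C$. The first estimate follows from $\|\psi(B)_w\|\leq\sup|\psi|+[\psi(B)]$. The second is \eqref{gronwall} applied to the self-adjoint operator $\psi(B)$. \qed

\section{$L^p$ estimates for the Schr\"odinger group}\label{sec4}

We keep the assumptions $0<\delta\leq1$ and $\delta<2\alpha$, and begin with energies of order one.

\begin{lemma}\label{lem-loc}
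Let $L=H_0+W$, with $W$ real and $\kappa(W)\leq\varepsilon_0$, and let $\varphi\in C_c^\infty(0,\infty)$ be real. Then
\[
\|e^{-i\tau L}\varphi(L)\|_{L^p,L^p}\leq C(1+|\tau|)^{n_p/\delta},\qquad\tau\in\R,\quad1\leq p\leq\infty,
\]
where $C$ depends only on $n,\alpha,\delta$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $R=(1+L)^{-1}$. Choose real functions $\psi,F\in C_c^\infty(\R)$ such that
\[
\psi\Big(\frac1{1+\mu}\Big)=\mu\quad(\mu\in\operatorname{supp}\varphi),\qquad
F\Big(\frac1{1+\mu}\Big)=(1+\mu)^N\varphi(\mu)\quad(\mu>-1).
\]
By the spectral theorem,
\[
T:=e^{-i\tau L}\varphi(L)=e^{-i\tau\psi(R)}F(R)R^N .
\]

Let $f\in L^2$ be supported in a unit cube with center $a$. Take $w=w_{a,r}$ with $r=(1+|\tau|)^{1/\delta}$. Theorem \ref{thm-res}(ii) and \eqref{GN} give
\[
|R^Nf(x)|\leq C(1+|x-a|)^{-2s}\|f\|_{L^1}.
\]
Since $w\leq(1+|x-a|)^s$ and $2s>n$, it follows that $\|wR^Nf\|_{L^2}\leq C\|f\|_{L^1}$. We now use the Cauchy--Schwarz inequality and Theorem \ref{thm-w} with $B=R$. As $|\tau|r^{-\delta}\leq1$,
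\begin{align*}
\|Tf\|_{L^1}&\leq\|w^{-1}\|_{L^2}\,\|we^{-i\tau\psi(R)}w^{-1}\|\,\|wF(R)w^{-1}\|\,\|wR^Nf\|_{L^2}\\
&\leq Cr^{n/2}\|f\|_{L^1}.
\end{align*}
Splitting an arbitrary $f\in L^1\cap L^2$ over a grid of unit cubes proves the case $p=1$. Interpolation with $\|T\|\leq\sup|\varphi|$ gives $1\leq p\leq2$. The case $p>2$ follows by duality, because $T^*=e^{i\tau L}\varphi(L)$.
\end{proof}

\emph{\textbf{The proof of Theorem \ref{main}.}}
We show that
\begin{equation}\label{general}
\|e^{-itH}(H+M)^{-\beta}\|_{L^p,L^p}\leq C(1+|t|)^{n_p/\delta}\qquad\text{whenever }\beta>n_p/\delta .
\end{equation}
This suffices. For $\alpha>\frac12$ take $\delta=1$. For $\alpha=\frac12$ take $\delta<1$ so close to $1$ that $n_p/\delta<\min\{\beta,\gamma\}$.

Put $A=H+M$, so that $A\geq c$ for some $c>0$. The potential $V+M$ lies in $K_{2\alpha}(\R^n)$. By Theorem \ref{thm-res}(i), there is $\lambda_0\geq1$ such that $\kappa((V+M)_\lambda)\leq\varepsilon_0$ for all $\lambda\geq\lambda_0$. The dilation $f\mapsto f(\lambda^{-\frac1{2\alpha}}\cdot)$ conjugates $A/\lambda$ to $H_0+(V+M)_\lambda$, and conjugation by a dilation does not change the norm of an operator on $L^p$. Hence Lemma \ref{lem-loc}, with $\tau=\lambda t$, gives
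\begin{equation}\label{dyadic}
\|e^{-itA}\varphi(A/\lambda)\|_{L^p,L^p}\leq C_\varphi(1+\lambda|t|)^{n_p/\delta},\qquad\lambda\geq\lambda_0,
\end{equation}
for every real $\varphi\in C_c^\infty(0,\infty)$.

Let $\theta\in C_c^\infty(\R)$ be real and equal to $1$ near $0$. Put $\varphi(\mu)=\mu^{-\beta}(\theta(\mu)-\theta(2\mu))$ for $\mu>0$. Choose a real $\varphi_0\in C_c^\infty(0,\infty)$ that equals $\mu^{-\beta}\theta(\mu)$ for $\mu\geq c/\lambda_0$. With $\lambda_j=2^j\lambda_0$, the spectral theorem gives the telescoping identity
\[
A^{-\beta}=\lambda_0^{-\beta}\varphi_0(A/\lambda_0)+\sum_{j\geq1}\lambda_j^{-\beta}\varphi(A/\lambda_j),
\]
with convergence in the operator norm on $L^2$. By \eqref{dyadic},
\[
\|e^{-itA}A^{-\beta}\|_{L^p,L^p}\leq C\sum_{j\geq0}\lambda_j^{-\beta}(1+\lambda_j|t|)^{n_p/\delta}\leq C(1+|t|)^{n_p/\delta}.
\]
Since $e^{-itH}=e^{itM}e^{-itA}$, this is \eqref{general}. \qed

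\begin{remark}
The proof of \eqref{general} did not use $\alpha\geq\frac12$. For $0<\alpha<\frac12$ it gives \eqref{est} whenever $\beta,\gamma>n_p/(2\alpha)$. We do not know whether $\beta,\gamma>n_p$ is enough in that range.
\end{remark}

\end{document}
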